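\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumitem,hyperref}
\setlist{nolistsep}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Res}{\mathsf{Res}}
\newcommand{\FU}{\mathsf{FU}}
\newcommand{\per}{\barwedge}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the length of self-projectivities of polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20E42, 51A50}
\keywords{Polar Spaces, Projectivities, Root Elations, Wall Forms}

\begin{abstract}
We determine, for every $s$, all self-projectivities of length $s$ of the residue of a finite-dimensional singular subspace in an embeddable polar space of finite or infinite rank.
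If the subspace has vector dimension $k$, they are induced by precisely those isometries $g$ for which $1-g$ has rank at most $(s-2)k$, subject to a parity condition for quadrics.
There are no exceptions for small fields or in characteristic $2$.
This extends a theorem of Busch, by which root elations of residual quadrangles have length $4$, from root elations to arbitrary collineations.
We also find the minimal length of every root elation of such a residue in every thick polar space, embeddable or not.
Finally, we determine the projectivity groups in infinite rank and relate them to the little projective group.
\end{abstract}

\maketitle

\section{Introduction}

In 1974, Jacques Tits completed the classification of polar spaces of finite rank at least three \cite{Tits74}, and in 1977 he published a proof that the thick ones have the Moufang property \cite{Tits77}.
The residues of such a space therefore carry two natural supplies of collineations.
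One comes from the root elations of the ambient space.
The other consists of the \emph{self-projectivities}: one projects a residue onto an opposite residue, repeats this, and eventually returns to the start.
The number of projections is the \emph{length} of the self-projectivity.

The groups that arise in this way are well understood in finite rank.
Norbert Knarr showed for Moufang polygons that the even self-projectivities are the permutations induced by a stabilizer in the little projective group \cite{Knarr}.
This was carried over to spherical buildings by Sira Busch, Jeroen Schillewaert and Hendrik Van Maldeghem \cite[Theorem~A]{BSV}.
For polar spaces of finite rank, Busch and Van Maldeghem described the projectivity groups in terms of reflections \cite{BV}.

Much less is known about the number of projections that a given collineation requires.
Busch recently proved that, in a thick polar space of finite rank at least three, every root elation of a residual generalized quadrangle is a self-projectivity of length $4$ \cite[Lemmas~4.1 and~4.4]{Busch}.
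In the same article, she gave some further examples of length $4$, defined root elations in infinite rank, and proved the Moufang property there \cite[Theorem~6.5]{Busch}.
This leaves open which other collineations have length $4$, whether $4$ is optimal for root elations, and what happens for other lengths.

In this article, we answer these questions for all embeddable polar spaces, and hence for all polar spaces of rank at least four, including infinite rank.
Let $U$ be a singular subspace of finite vector dimension $k$.
Our main result, Theorem~\ref{main}, says that \emph{a collineation of the residue of $U$ is a self-projectivity of length $s\geq 2$ if and only if it is induced by an isometry $g$ of $U^\perp/U$ with
\[
\operatorname{rank}(1-g)\leq (s-2)k,
\]
where, for a quadric with non-degenerate bilinear form, the two sides must also have the same parity.}

Root elations have $\operatorname{rank}(1-g)\leq 2$, so the embeddable case of Busch's result is an instance of the case $s=4$.
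That case gives considerably more: as soon as $\dim (U^\perp/U)\leq 2k$, \emph{every} even self-projectivity has length $4$.
We also decide which root elations have length $3$ (Proposition~\ref{elemb}).
For points of arbitrary thick polar spaces, including the non-embeddable ones, these are exactly the central elations (Corollary~\ref{elall}).
In infinite rank, the projectivity groups turn out to be finitary isometry groups, the minimal lengths are unbounded, and the analogue of \cite[Theorem~A]{BSV} holds (Section~\ref{infinite}).

Our main tool is G.~E.~Wall's parametrization of isometries \cite{Wall}, which is commonly used to factor them into reflections (cf.~\cite[Chapter~6]{HOM}, \cite{MP}).
Reflections form the case $k=1$, $s=3$ of our theorem, and their role for projectivities is known from \cite{BV}.
However, counting reflections does not give the right answer, even for $k=1$.
By theorems of Scherk \cite{Scherk} and Dieudonn\'e \cite{Dieu}, an isometry $g$ may need more than $\operatorname{rank}(1-g)$ reflections, and $\mathsf{O}_4^+(2)$ is not generated by reflections at all.
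The new ingredient that avoids all such exceptions is Lemma~\ref{four}, which turns an arbitrary Wall form of dimension $2k$ into a self-projectivity of length $4$.

We point out two limits of our results.
As in \cite{Busch}, residues are upper residues; we do not consider the action on $U$ itself.
Furthermore, for the thick non-embeddable polar spaces, which have rank three, we only treat elations, and the minimal length of a general self-projectivity remains open.

\section{Preliminaries}

We use the terminology of \cite[Section~2]{Busch}, except that dimensions are always vector dimensions.
A \emph{$k$-space} is a singular subspace of projective dimension $k-1$, where $1\leq k<\infty$.
All polar spaces are non-degenerate and have at least three points on each line.
Maps are composed from right to left.

\subsection{Polar spaces}

Form parameters allow us to handle all embeddable polar spaces at once (cf.~\cite[Chapter~5]{HOM}).

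\begin{defn}
Let $K$ be a skew field, let $t\mapsto\bar t$ be an anti-automorphism of $K$ whose square is the identity, and let $\eps=\pm1$.
Let $\Lambda$ be an additive subgroup of $K$ with
\[
\{t-\eps\bar t\mid t\in K\}\subseteq\Lambda\subseteq\{t\in K\mid t+\eps\bar t=0\}
\quad\text{and}\quad \bar a\Lambda a\subseteq\Lambda \text{ for all } a\in K.
\]
Let $V$ be a right vector space over $K$ of any dimension, and let $h$ be a \emph{sesquilinear form} on $V$, that is, a biadditive map to $K$ with $h(xa,yb)=\bar a\,h(x,y)\,b$. Put
\[
f(x,y):=h(x,y)+\eps\overline{h(y,x)}\quad\text{and}\quad q(x):=h(x,x)+\Lambda\in K/\Lambda .
\]
We always assume that $f$ is non-degenerate, and $\perp$ refers to $f$.
A subspace is \emph{singular} if $f$ and $q$ vanish on it.
The singular subspaces of dimensions $1$ and $2$ are the points and lines of a polar space $\Delta(V)$.
An \emph{isometry} is a linear bijection preserving $f$ and $q$.
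\end{defn}

We will constantly use that $f(y,x)=\eps\overline{f(x,y)}$ and $q(x\pm y)=q(x)+q(y)\pm f(x,y)$.
If $\Lambda=0$, then $\eps=1$, the anti-automorphism is trivial, and $q$ is an ordinary quadratic form with non-degenerate bilinear form $f$.
These are the \emph{separable orthogonal} polar spaces of \cite{BV}.

\begin{fact}\label{classification}
A polar space of finite or infinite rank at least $3$ is isomorphic to some $\Delta(V)$, unless it is non-embeddable. In that case, it has rank $3$, and either it is thick with non-Desarguesian planes or it is the top-thin line Grassmannian of a projective $3$-space over a non-commutative skew field (cf.~\cite[Chapters~8 and~9]{Tits74}, \cite[Chapters~7--11]{BC}, and the summary for arbitrary rank in \cite[Section~2.3]{Pasini}).
\end{fact}

The classification is usually phrased in terms of alternating and pseudo-quadratic forms.
Alternating forms are the case $\Lambda=K$, $\eps=-1$.
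A pseudo-quadratic form $q_0$ takes its values in $K/\{t-\eps\bar t\mid t\in K\}$, and its sesquilinear form may have a radical $R$, on which $q_0$ is additive and injective.
We then let $\Lambda$ be the preimage of $q_0(R)$ in $K$ and let $V$ be a complement of $R$.
Projection along $R$ is an isomorphism from the polar space of $q_0$ onto $\Delta(V)$.

The following facts are standard.

\begin{fact}\label{standard}
Every finite-dimensional subspace of $V$ lies in a finite-dimensional subspace $V_0$ with $V=V_0\oplus V_0^\perp$.
If $\Delta(V)$ has rank at least $2$, then $V$ and the subspaces $c^\perp$, for points $c$, are spanned by singular vectors, and two isometries induce the same collineation if and only if they differ by a central scalar.
\end{fact}

\begin{fact}\label{families}
In a non-degenerate quadratic space of dimension $2n$ and Witt index $n$, put $d(A,B):=n-\dim(A\cap B)$ for $n$-spaces $A$ and $B$. Then $d(A,C)\equiv d(A,B)+d(B,C)\pmod 2$ for all $n$-spaces $A,B,C$ (cf.~\cite[Chapter~11]{Taylor}).
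\end{fact}

\subsection{Projectivities}

Two $k$-spaces $U$ and $U'$ of a polar space are \emph{opposite} if no point of $U$ is collinear to all of $U'$. Every $k$-space has an opposite.
The \emph{residue} $\Res(U)$ is the polar space formed by the singular subspaces properly containing $U$.

\begin{defn}
For opposite $k$-spaces $U$ and $U'$, the \emph{projection} $U\per U'$ is the isomorphism $\Res(U)\to\Res(U')$ given by $S\mapsto\langle U',S\cap U'^\perp\rangle$.
Let $U=U_0,U_1,\dots,U_s=U$ be $k$-spaces such that consecutive ones are opposite.
The composition $U_0\per U_1\per\dots\per U_s$, read from left to right, is a \emph{self-projectivity of length $s$}.
The \emph{minimal length} of a self-projectivity is the least $s\geq2$ for which it can be written in this way.
We denote the group of all self-projectivities of $\Res(U)$ by $\Pi(U)$, and the subgroup of those of even length by $\Pi^+(U)$.
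\end{defn}

From now until the end of Section~\ref{constructions}, we work in a polar space $\Delta(V)$.
Here $\Res(U)=\Delta(U^\perp/U)$, and $U'$ is opposite $U$ exactly when $f$ is non-degenerate on $U\times U'$.
In that case, $W:=(U+U')^\perp$ satisfies
\[
V=U\oplus U'\oplus W,\qquad U^\perp=U\oplus W,\qquad U'^\perp=U'\oplus W .
\]
Hence every coset $x+U$ in $U^\perp$ contains a unique vector $x'$ of $U'^\perp$, and $x+U\mapsto x'+U'$ is an isometry $U^\perp/U\to U'^\perp/U'$.
It induces the projection, and we also denote it by $U\per U'$.

\begin{nota}
We write $P_s(U)$ for the set of isometries of $U^\perp/U$ of the form $U_0\per\dots\per U_s$ with $U_0=U_s=U$.
Thus the self-projectivities of length $s$ are the collineations induced by $P_s(U)$.
We write $E(U)$ for the group of isometries of $V$ inducing the identity on both $U$ and $U^\perp/U$.
\end{nota}

The next lemma is well known.

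\begin{lem}\label{transitive}
The group $E(U)$ is transitive on the set of $k$-spaces opposite $U$.
\end{lem}

\begin{proof}
Let $U'$ and $U''$ be opposite $U$.
Let $\eta$ be the identity on $U$.
For $u'\in U'$, let $\eta u'$ be the vector of $U''$ with $f(u,\eta u')=f(u,u')$ for all $u\in U$.
For $v\in(U+U')^\perp$, let $\eta v$ be the vector of $v+U$ lying in $U''^\perp$.
Then $\eta$ maps $U\oplus U'$ and its perp isometrically onto $U\oplus U''$ and its perp, respectively. So $\eta\in E(U)$.
\end{proof}

\begin{lem}\label{glue}
For $s,t\geq2$, we have $P_s(U)P_t(U)\subseteq P_{s+t-2}(U)$.
\end{lem}

\begin{proof}
Let $g=T_0\per\dots\per T_s$ and $g'=U_0\per\dots\per U_t$, where both sequences start and end at $U$.
Applying an element of $E(U)$ to all $T_i$ does not change $g$, since that element acts trivially on $U^\perp/U$.
By Lemma~\ref{transitive}, we may therefore assume that $T_1=U_{t-1}$.
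Now $U_{t-1}\per U\per T_1$ is the identity and can be deleted from $gg'$.
\end{proof}

\section{Description of isometries by Wall forms}

In this section, $W$ is a subspace of $V$ on which $f$ is non-degenerate.
We recall Wall's parametrization \cite{Wall} and its behavior under products (cf.~\cite[Chapter~6]{HOM}, \cite{MP}).
We need a variant in which the form need not live on a subspace of $W$, so we include the proofs.

\begin{defn}
For an isometry $g$ of $W$, we put $r(g):=\dim(1-g)W$. This is also the codimension of the space of fixed vectors. We call $g$ \emph{finitary} if $r(g)$ is finite.
\end{defn}

Since $f(v-gv,w)=f(v,w-g^{-1}w)$, we have
\begin{equation}\label{fix}
gw=w\iff w\perp(1-g)W .
\end{equation}

\begin{defn}
A \emph{Wall triple of dimension $n$} is a triple $(X,\omega,\varphi)$ consisting of a vector space $X$ of finite dimension $n$, a non-degenerate sesquilinear form $\omega$ on $X$, and a linear map $\varphi\colon X\to W$, such that for all $x,y\in X$
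\begin{equation}\label{wall}
\omega(x,y)+\eps\overline{\omega(y,x)}=f(\varphi x,\varphi y)\quad\text{and}\quad\omega(x,x)+\Lambda=q(\varphi x).
\end{equation}
For $w\in W$, let $w^\sharp$ be the unique vector of $X$ with $\omega(x,w^\sharp)=f(\varphi x,w)$ for all $x\in X$.
The \emph{map of the triple} is the linear map $g_X\colon W\to W$, $w\mapsto w-\varphi w^\sharp$.
\end{defn}

\begin{lem}\label{pad}
Let $g$ be an isometry of $W$, and let $n\geq r(g)$ be an integer. If $\Lambda=0$, assume that $n\equiv r(g)\pmod2$. Then $g$ is the map of a Wall triple of dimension $n$.
\end{lem}

\begin{proof}
First let $n=r(g)$. Put $X:=(1-g)W$, let $\varphi$ be the inclusion, and set $\omega(x,w-gw):=f(x,w)$.
This is well defined by \eqref{fix}, and it is non-degenerate because $f$ is.
Let $x=v-gv$ and $y=w-gw$.
From $f(v-x,w-y)=f(v,w)$ we get
\[
f(x,y)=f(x,w)+f(v,y)=\omega(x,y)+\eps\overline{\omega(y,x)},
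\]
and from $q(v-x)=q(v)$ we get $q(x)=f(x,v)+\Lambda=\omega(x,x)+\Lambda$.
So we have a Wall triple. Since $w^\sharp=w-gw$, its map is $g$.

Forming the orthogonal direct sum with a Wall triple that has $\varphi=0$ does not change the map.
Such a triple exists in dimension $2$, namely $K^2$ with $\omega(x,y)=\bar x_1y_2-\eps\bar x_2y_1$.
If $\Lambda\neq0$, one also exists in dimension $1$, namely $K$ with $\omega(x,y)=\bar x\lambda y$, where $0\neq\lambda\in\Lambda$.
This gives all the required dimensions.
\end{proof}

We call a subspace of $X$ \emph{regular} if $\omega$ is non-degenerate on it. By restriction, every regular subspace is again a Wall triple.

\begin{lem}\label{split}
Let $(X,\omega,\varphi)$ be a Wall triple, let $X_1$ be a regular subspace, and put $X_2:=\{x\in X\mid\omega(x,X_1)=0\}$. Then $X=X_1\oplus X_2$, the subspace $X_2$ is regular, and $g_X=g_{X_1}g_{X_2}$.
\end{lem}

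\begin{proof}
We have $X_1\cap X_2=0$, and the dimensions add up to $\dim X$.
If $x\in X_2$ and $\omega(x,X_2)=0$, then $\omega(x,X)=0$. So $X_2$ is regular.

Let $w\in W$, and write $w^\sharp=z_1+z_2$ with $z_i\in X_i$.
For $x\in X_2$, we have $\omega(x,z_2)=f(\varphi x,w)$, so $g_{X_2}w=w-\varphi z_2$.
For $x\in X_1$, we have $\omega(z_2,x)=0$, so \eqref{wall} gives
\[
\omega(x,z_1)=f(\varphi x,w)-\omega(x,z_2)=f(\varphi x,w-\varphi z_2).
\]
Hence $g_{X_1}(w-\varphi z_2)=w-\varphi z_2-\varphi z_1=g_Xw$.
\end{proof}

\begin{lem}\label{even}
A Wall triple of dimension $n$ has regular subspaces of every even dimension at most $n$.
\end{lem}

\begin{proof}
In the notation of Lemma~\ref{split}, the sum of $X_1$ and a regular subspace of $X_2$ is regular, as its Gram matrix is block triangular.
By induction, it suffices to find a regular subspace of dimension $2$ when $n\geq2$.

Suppose that $\omega(x,x)=0$ for all $x$ in some nonzero regular subspace.
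Choose $x,y$ in that subspace with $\omega(x,y)\neq0$. Then $\omega(y,x)=-\omega(x,y)$, and $\langle x,y\rangle$ is regular of dimension $2$.
Otherwise, every nonzero regular subspace contains a regular subspace of dimension $1$.
We choose one, say $X_1$, in $X$ and another one in $X_2$, and take their sum.
\end{proof}

\section{Constructions of self-projectivities}\label{constructions}

Let $U$ be a $k$-space of $\Delta(V)$. We fix an opposite $k$-space $U'$ and identify $U^\perp/U$ with $W:=(U+U')^\perp$.
Both of our constructions start from a Wall triple $(X,\omega,\varphi)$ for $W$ and linear maps $\alpha\colon X\to U$ and $\beta\colon X\to U'$. We put
\[
\gamma:=\varphi+\beta-\alpha\colon X\to V\quad\text{and}\quad\delta(x,y):=\omega(x,y)-f(\beta x,\alpha y).
\]
Since $U$ and $U'$ are singular and perpendicular to $W$, we obtain from \eqref{wall}, for $x,y\in X$ and $w\in W$,
\begin{gather}
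f(\gamma x,\gamma y)=\delta(x,y)+\eps\overline{\delta(y,x)},\qquad q(\gamma x)=\delta(x,x)+\Lambda,\label{A}\\
f(\gamma x,\alpha y)=f(\beta x,\alpha y)=-f(\beta x,\gamma y),\label{B}\\
f(\gamma x,w-\alpha w^\sharp)=\delta(x,w^\sharp).\label{C}
\end{gather}

\subsection{Length 3}

\begin{lem}\label{three}
The map of every Wall triple of dimension $k$ lies in $P_3(U)$.
\end{lem}

\begin{proof}
Let $\alpha\colon X\to U$ be any linear bijection.
As $f$ is non-degenerate on $U'\times U$, there is a unique linear map $\beta\colon X\to U'$ with $f(\beta x,\alpha y)=\omega(x,y)$. Thus $\delta=0$.
By \eqref{A}, the subspace $U_1:=\gamma X$ is singular, and by \eqref{B}, it is a $k$-space opposite both $U$ and $U'$.

Let $w\in W$ and $z:=w^\sharp$. Using \eqref{C}, we have
\[
w-\alpha z\in U_1^\perp,\qquad w-\alpha z-\gamma z=w-\varphi z-\beta z\in U'^\perp,\qquad w-\varphi z\in U^\perp .
\]
Starting from $w$, these vectors arise by successively adding elements of $U$, $U_1$ and $U'$.
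Hence $U\per U_1\per U'\per U$ maps $w$ to $w-\varphi z=g_Xw$.
\end{proof}

\subsection{Length 4}

A Wall triple of dimension $2k$ need not have a regular subspace of dimension $k$. So the next lemma does not follow from the previous one.

\begin{lem}\label{four}
The map of every Wall triple of dimension $2k$ lies in $P_4(U)$.
\end{lem}

\begin{proof}
Let $X_1$ be any subspace of $X$ of dimension $k$, and put $Y:=\{y\in X\mid\omega(X_1,y)=0\}$. Then $\dim Y=k$.
Two subspaces of $X$ of the same dimension have a common complement; it can be built one vector at a time, since no vector space is the union of two proper subspaces.
So we can choose $X_2$ with
\[
X=X_1\oplus X_2=Y\oplus X_2 .
\]
In particular, $\omega$ is non-degenerate on $X_1\times X_2$.

Let $\pi\colon X\to X_2$ be the projection along $Y$, and let $\alpha\colon X\to U$ be a linear surjection with kernel $Y$.
For each $x\in X$, the linear form $y\mapsto\omega(x,\pi y)$ factors through $\alpha$.
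Hence there is a unique linear map $\beta\colon X\to U'$ with $f(\beta x,\alpha y)=\omega(x,\pi y)$ for all $x,y\in X$.
Then $\delta(x,y)=\omega(x,y-\pi y)$, and therefore
\begin{equation}\label{D}
\delta(X_1,X)=0\quad\text{and}\quad\delta(X,X_2)=0 .
\end{equation}
By \eqref{A} and \eqref{D}, the subspaces $U_1:=\gamma X_1$ and $U_2:=\gamma X_2$ are singular.

For $x\in X_1$ and $y\in X_2$, equation \eqref{B} reads $f(\gamma x,\alpha y)=\omega(x,y)=-f(\beta x,\gamma y)$.
It follows that $U_1$ is a $k$-space opposite $U$, and that $U_2$ is a $k$-space opposite $U'$.
Next, \eqref{A} and \eqref{D} give
\begin{equation}\label{E}
f(\gamma x,\gamma y)=\delta(x,y)\quad\text{for } x\in X_2,\ y\in X_1 .
\end{equation}
Suppose that $y\in X_1$ and $\gamma y\perp U_2$. Then $\delta(X_2,y)=0$, so $\delta(X,y)=0$ by \eqref{D}.
Since $\omega$ is non-degenerate, this means that $y=\pi y\in X_1\cap X_2=0$.
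So $U_1$ and $U_2$ are opposite as well.

Let $w\in W$, and write $z:=w^\sharp=z_1+z_2$ with $z_i\in X_i$.
By \eqref{C} and \eqref{D}, we have $w-\alpha z\in U_1^\perp$.
For $x\in X_2$, equations \eqref{C}, \eqref{E} and \eqref{D} give
\[
f(\gamma x,w-\alpha z-\gamma z_1)=\delta(x,z)-\delta(x,z_1)=\delta(x,z_2)=0,
\]
so $w-\alpha z-\gamma z_1\in U_2^\perp$.
Subtracting $\gamma z_2\in U_2$, we reach $w-\varphi z-\beta z\in U'^\perp$, and adding $\beta z\in U'$, we reach $w-\varphi z\in U^\perp$.
Hence $U\per U_1\per U_2\per U'\per U$ maps $w$ to $g_Xw$.
\end{proof}

\begin{observation}
Let $k=1$ and $\Lambda=0$, and let $X$ be a singular line of $W$. Then $Y=X_1$, the point $U_1$ lies on the line $\langle U',X_1\rangle$, and $U_2$ lies on the line $\langle U,X_2\rangle$. This is the configuration that Busch uses for line elations in \cite[Lemma~4.1]{Busch}.
\end{observation}

\subsection{Extending to arbitrary length}

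\begin{prop}\label{upper}
For $s\geq2$, the map of every Wall triple of dimension $(s-2)k$ lies in $P_s(U)$.
\end{prop}

\begin{proof}
For $s=2$, the map is the identity $U\per U'\per U$. The cases $s=3$ and $s=4$ are Lemmas~\ref{three} and~\ref{four}.
Let $s\geq5$. By Lemma~\ref{even}, there is a regular subspace $X_1$ of dimension $2k$.
By Lemma~\ref{split}, Lemma~\ref{four} and induction, $g_X=g_{X_1}g_{X_2}\in P_4(U)P_{s-2}(U)$. Now apply Lemma~\ref{glue}.
\end{proof}

For the converse, we need two classical properties of the Dickson invariant, which we derive from Fact~\ref{families}.

\begin{lem}\label{parity}
Let $\Lambda=0$, and let $\rho$ and $\rho'$ be finitary isometries of $V$.
\begin{enumerate}[label=(\roman*)]
\item We have $r(\rho\rho')\equiv r(\rho)+r(\rho')\pmod 2$.
\item If $\rho$ stabilizes $U$ and induces $g$ on $U^\perp/U$, then $r(g)\equiv r(\rho)\pmod 2$.
\end{enumerate}
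\end{lem}

\begin{proof}
Choose $V_0$ as in Fact~\ref{standard}, containing $U$, $(1-\rho)V$ and $(1-\rho')V$.
Both isometries stabilize $V_0$ and, by \eqref{fix}, are trivial on $V_0^\perp$.
So we may assume that $n:=\dim V$ is finite.
We apply Fact~\ref{families} to $V\oplus V$ with the form $q(x)-q(y)$.
The graph $G_\rho:=\{(x,\rho x)\mid x\in V\}$ is an $n$-space.
We have $d(G_1,G_\rho)=r(\rho)$ and $d(G_\rho,G_{\rho\rho'})=r(\rho')$, which proves (i).

For (ii), consider the $n$-space $A:=\{(x,y)\in U^\perp\oplus U^\perp\mid x-y\in U\}$ and its image $A'$ under $1\oplus\rho$.
Then $A\cap A'$ consists of those $(x,y)\in A$ for which $g$ fixes $x+U$, so $d(A,A')=r(g)$.
Since $d(A,G_1)=d(A',G_\rho)$, we also have $d(A,A')\equiv d(G_1,G_\rho)\pmod 2$.
\end{proof}

\begin{theorem}\label{main}
Let $U$ be a $k$-space of a polar space $\Delta(V)$ of finite or infinite rank, and let $s\geq2$. An isometry $g$ of $U^\perp/U$ lies in $P_s(U)$ if and only if
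\begin{enumerate}[label=(\roman*)]
\item $r(g)\leq(s-2)k$, and
\item $r(g)\equiv sk\pmod2$ in case $\Lambda=0$.
\end{enumerate}
Hence a collineation of $\Res(U)$ is a self-projectivity of length $s$ if and only if it is induced by such an isometry.
\end{theorem}

\begin{proof}
If (i) and (ii) hold, then $g\in P_s(U)$ by Lemma~\ref{pad} and Proposition~\ref{upper}.

Conversely, let $g=U_0\per\dots\per U_s$ with $U_0=U_s=U$.
We identify $U^\perp/U$ with $(U_0+U_1)^\perp$.
A vector of this space that is also perpendicular to $U_2,\dots,U_{s-1}$ is not changed by any of the projections.
These vectors form a subspace of codimension at most $(s-2)k$, and (i) follows.

Now let $\Lambda=0$. For each $i$, choose dual bases of $U_{i-1}$ and $U_i$. Let $\rho_i$ be the isometry of $V$ that interchanges corresponding basis vectors and is trivial on $(U_{i-1}+U_i)^\perp$.
Then $r(\rho_i)=k$, and $\rho_i$ induces $U_{i-1}\per U_i$.
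So $\rho_s\cdots\rho_1$ stabilizes $U$ and induces $g$, and (ii) follows from Lemma~\ref{parity}.
\end{proof}

\begin{coro}\label{minimal}
Suppose that $\Res(U)$ has rank at least $2$, and put $N:=\dim (U^\perp/U)$.
\begin{enumerate}[label=(\roman*)]
\item Let $g$ be a finitary isometry of $U^\perp/U$, and put $m:=\lceil r(g)/k\rceil$. If $\Lambda\neq0$ or $mk\equiv r(g)\pmod 2$, then the least $s\geq 2$ with $g\in P_s(U)$ is $m+2$. Otherwise, it is $m+3$ for odd $k$, and there is no such $s$ for even $k$.
\item If $N$ is finite, every self-projectivity has minimal length at most $\lceil N/k\rceil+2$ if $\Lambda\neq0$, and at most $\lceil N/k\rceil+3$ if $\Lambda=0$. The first bound is attained in all symplectic polar spaces.
\item If $N\leq2k$, every element of $\Pi^+(U)$ is a self-projectivity of length $4$.
\end{enumerate}
\end{coro}

\begin{proof}
Everything except the sharpness in (ii) is immediate from Theorem~\ref{main}.
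In the symplectic case, let $g$ act on each summand of a decomposition of $U^\perp/U$ into hyperbolic planes by a matrix of determinant $1$, with trace $1$ in characteristic $2$ and trace $0$ otherwise.
Then $r(g)=r(-g)=N$, and $\pm g$ are the only isometries inducing this collineation.
\end{proof}

For instance, (iii) applies to the residual quadrangles of every finite polar space of rank $n\geq5$, since there $N\leq6$ and $k=n-2$.

\section{Lengths of elations}\label{elations}

In this section, all polar spaces of finite rank are thick. Let $\Gamma$ be a polar space of rank at least $2$. We use the root elations of \cite[Section~3]{Busch}, which make sense in every rank.

\begin{defn}[\textbf{Elations}]
Let $c$ be a point of $\Gamma$, and let $\theta$ be a collineation stabilizing every line through $c$.
Then $\theta$ is a \emph{point elation} if it fixes two non-coplanar lines through $c$ pointwise.
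It is a \emph{line elation} if, for some point $c'\neq c$ collinear to $c$, it fixes $cc'$ pointwise and stabilizes every line through $c'$.
In both cases, we call $\theta$ a \emph{root elation about $c$}.
An \emph{elation about $c$} is any product of root elations about $c$. It is \emph{central} if it fixes all points collinear to $c$.
\end{defn}

The following lemma is a form of Tits's rigidity theorem that includes infinite rank.

\begin{lem}\label{rigid}
Let $b$ and $c$ be opposite points of $\Gamma$. A collineation $\psi$ that fixes $b$, stabilizes all lines through $c$, and fixes one of these lines pointwise is the identity.
\end{lem}

\begin{proof}
Note that $\psi$ fixes $b^\perp\cap c^\perp$ pointwise.
In rank $2$, it therefore fixes an apartment and all chambers adjacent to one of its chambers, so it is trivial by \cite[Theorem~4.1.1]{Tits74}.

Let the rank be at least $3$.
If a line through $c$ is fixed pointwise, then so is each plane on it, because that plane contains a second pointwise fixed line in $b^\perp$.
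As $\Res(c)$ is connected, $\psi$ fixes $c^\perp$ pointwise.
Let $x$ be a fixed point opposite $c$, and let $M$ be a line through $x$. Then $M$ meets $c^\perp$ in a point $z\neq c$, so it is stabilized.
For $z'\in c^\perp\setminus z^\perp$, the line $cz'$ is opposite $M$, and hence $M$ is fixed pointwise.

It remains to see that any two non-collinear points $x,y\notin c^\perp$ are joined by a path outside $c^\perp$.
Choose opposite lines through $x$ and $y$. Collinearity matches their points in at least three pairs, and at most two of these pairs meet $c^\perp$. Any other pair gives such a path.
\end{proof}

\subsection{Embeddable polar spaces}

For a point $c$, the elements of $E(c)$ are the classical Eichler transformations (cf.~\cite[Chapter~5]{HOM}).

\begin{lem}\label{eichler}
Let $\Gamma=\Delta(W)$, let $c$ be a point of $\Gamma$, and form $E(c)$ in $W$.
\begin{enumerate}[label=(\roman*)]
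\item Every elation about $c$ is induced by an element of $E(c)$.
\item Let $1\neq g\in E(c)$. Then $g$ is unipotent and $r(g)\leq2$. We have $r(g)=1$ if and only if $g$ fixes all points collinear to $c$, and this can only happen if $\Lambda\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\theta$ be a root elation about $c$, fixing the line $L$ through $c$ pointwise.
Let $b$ be opposite $c$, and let $\eta\in E(c)$ map $\theta(b)$ to $b$.
Then $\eta\theta$, and hence $\eta$, fixes the point $x:=L\cap b^\perp$.
As $\eta v-v\in c\cap x=0$ for $v\in x$, the isometry $\eta$ is trivial on $L$.
By Lemma~\ref{rigid}, $\eta^{-1}$ induces $\theta$.

(ii) The map $1-g$ sends $W$ into $c^\perp$, sends $c^\perp$ into $c$, and vanishes on $c$. So $g$ is unipotent and $r(g)\leq2$.
If $g$ fixes all points collinear to $c$, then, being unipotent, it fixes all singular vectors of $c^\perp$. These span $c^\perp$, so $r(g)=1$.
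Conversely, let $(1-g)W=vK$. If $v\notin c$, then $(1-g)c^\perp\subseteq c\cap vK=0$, and \eqref{fix} gives $v\in c^{\perp\perp}=c$, a contradiction.
So $vK=c$, and $g$ is trivial on $c^\perp$ by \eqref{fix}.
Finally, the form $\omega$ from the proof of Lemma~\ref{pad} satisfies $0\neq\omega(v,v)\in q(v)=\Lambda$.
\end{proof}

\begin{prop}\label{elemb}
Let $U$ be a $k$-space of $\Delta(V)$ whose residue has rank at least $2$, and put $N:=\dim (U^\perp/U)$.
Let $\theta\neq1$ be an elation of $\Res(U)$ about some point.
Then $\theta$ is a self-projectivity of length $4$.
Its minimal length is $3$ in the following cases, and $4$ in all others:
\begin{enumerate}[label=(\roman*)]
\item $\Lambda\neq0$, and either $k\geq2$ or $\theta$ is central;
\item $\Lambda=0$, and either $k$ is even or $N$ is an odd number at most $k$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{eichler}, $\theta$ is induced by a unipotent isometry $g$, with $r(g)=1$ if $\theta$ is central and $r(g)=2$ otherwise. If $\Lambda=0$, then $r(g)=2$.
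So $g\in P_4(U)$ by Theorem~\ref{main}.

Every other isometry inducing $\theta$ has the form $\lambda g$ with a central scalar $\lambda\neq1$.
Since $g$ is unipotent, $1-\lambda g$ is invertible, so $r(\lambda g)=N\geq4$.
We apply Theorem~\ref{main} with $s=3$. For $\Lambda\neq0$, the condition is $r(g)\leq k$, which is (i).
For $\Lambda=0$ and even $k$, we have $g\in P_3(U)$.
For $\Lambda=0$ and odd $k$, we have $g\notin P_3(U)$, and the only other candidate is $-g$.
It lies in $P_3(U)$ exactly when $N$ is odd and at most $k$; note that odd $N$ excludes characteristic $2$.
\end{proof}

\subsection{Non-embeddable polar spaces}

By Fact~\ref{classification}, only points in rank $3$ are left.
The following argument is synthetic and works in every thick polar space $\Delta$ of rank $3$.
Let $p$ and $b$ be opposite points, identify $\Res(p)$ with the Moufang quadrangle $\Gamma:=p^\perp\cap b^\perp$, and let $c$ be a point of $\Gamma$.

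\begin{fact}\label{extend}
Every root elation of $\Gamma$ about $c$ extends to a collineation of $\Delta$ that fixes $p$ and $b$ and stabilizes all lines through $c$ (cf.~\cite[Proposition~5.5 and the proof of Lemma~5.7]{Busch}).
The elations of $\Gamma$ about $c$ form the unipotent radical at $c$, which is sharply transitive on the points of $\Gamma$ opposite $c$ (cf.~\cite[Proposition~24.21]{MPW}).
\end{fact}

The first paragraph of the next proof uses the idea behind \cite[Proposition~2.3]{Knarr} and \cite[Theorem~A]{BSV}. The last paragraph uses the configuration of \cite[Lemma~4.4]{Busch}, with one projection fewer.

\begin{prop}\label{elnonemb}
Every elation $\theta\neq1$ of $\Gamma$ about $c$ is a self-projectivity of length $4$. It is a self-projectivity of length $3$ if and only if it is central.
\end{prop}

\begin{proof}
Extend $\theta$ to $\Delta$ using Fact~\ref{extend}. Let $u\in\Gamma$ be opposite $c$, and let $o\in bu\setminus\{b,u\}$.
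Then $o$ is opposite both $p$ and $c$.
Put $\sigma:=p\per o\per c$ and $\sigma':=p\per\theta(o)\per c$.
We have $\theta\sigma=\sigma'\theta$ on $\Res(p)$, and $\theta$ is trivial on $\Res(c)$.
Hence $\theta$ acts on $\Res(p)$ as $\sigma'^{-1}\sigma=p\per o\per c\per\theta(o)\per p$.

Suppose that $\theta=p\per p_1\per p_2\per p$.
Every plane through $p$ contains a point collinear to $p_1$ and $p_2$, and the line joining that point to $p$ is fixed.
So every line of $\Gamma$ contains a fixed point.
By Fact~\ref{extend}, no point of $\Gamma$ opposite $c$ is fixed.
Every point $x\neq c$ of $\Gamma\cap c^\perp$ lies on a line of $\Gamma$ whose other points are opposite $c$. Hence $x$ is fixed, and $\theta$ is central.

Conversely, let $\theta$ be central, and put $u':=\theta(u)\neq u$.
Every point of $\Gamma\cap c^\perp\cap u^\perp$ is collinear to $u'$.
As $\Gamma$ has no triangles, $u$ and $u'$ are not collinear, and so the lines $bu$ and $pu'$ are opposite.
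Choose $j\in bu\setminus\{b,u\}$, and let $j'\in pu'\setminus\{p,u'\}$ be the point collinear to $j$.
Neither $j$ nor $j'$ is collinear to $c$, so the point $z$ of $jj'$ collinear to $c$ differs from both.
Since $b^\perp\cap jj'=\{j\}$ and $p^\perp\cap jj'=\{j'\}$, the point $z$ is opposite $b$ and $p$.
The self-projectivity $\tau:=p\per b\per z\per p$ maps $pu\mapsto bu\mapsto zj\mapsto pj'=pu'$.
Each line of $\Gamma$ through $c$ contains a point $x$ collinear to $u$ and $u'$.
This point is collinear to $j$ and $j'$, and hence to $z$. As also $c\perp z$, the whole line $cx$ lies in $p^\perp\cap b^\perp\cap z^\perp$ and is fixed pointwise by $\tau$.
Lemma~\ref{rigid}, applied to $\theta^{-1}\tau$, now gives $\theta=\tau$.
\end{proof}

\begin{coro}\label{elall}
Let $\Delta$ be a thick polar space of finite rank at least $3$, or a polar space of infinite rank, and let $U$ be a $k$-space whose residue has rank at least $2$.
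Then every elation of $\Res(U)$ about a point, and in particular every root elation, is a self-projectivity of length $4$.
If $U$ is a point and the elation is nontrivial, its minimal length is $3$ if it is central, and $4$ if it is not.
\end{coro}

\begin{proof}
Combine Fact~\ref{classification} with Lemma~\ref{eichler}(ii) and Propositions~\ref{elemb} and~\ref{elnonemb}.
\end{proof}

\section{Polar spaces of infinite rank}\label{infinite}

Let $\Delta$ be a polar space of infinite rank, so that $\Delta=\Delta(V)$ by Fact~\ref{classification}.
It is Moufang by \cite[Theorem~6.5]{Busch}, and its \emph{little projective group} is the group generated by all root elations.
Let $U$ be a $k$-space, and put $W:=U^\perp/U$.

\begin{nota}
We write $\FU(W)$ for the group of finitary isometries of $W$.
If $\Lambda=0$, then $\FU^+(W)$ is the subgroup of those $g$ for which $r(g)$ is even (cf.~Lemma~\ref{parity}). If $\Lambda\neq0$, we put $\FU^+(W):=\FU(W)$.
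\end{nota}

\begin{coro}\label{groups}
The group $\FU(W)$ acts faithfully on $\Res(U)$, and under this action $\Pi^+(U)=\FU^+(W)$.
We have $\Pi(U)=\FU(W)$ if $k$ is odd, and $\Pi(U)=\FU^+(W)$ if $k$ is even.
The minimal length of a self-projectivity is the number given by Corollary~\ref{minimal}(i), and these numbers are unbounded.
\end{coro}

\begin{proof}
As $W$ has infinite dimension, no nontrivial scalar is finitary. By Fact~\ref{standard}, a collineation is therefore induced by at most one finitary isometry.
The description of the groups and of the minimal lengths now follows from Theorem~\ref{main}.
An isometry that acts in the same nontrivial way on $2n$ mutually perpendicular hyperbolic planes, and trivially on their perp, lies in $\FU^+(W)$ and has minimal length at least $2+2n/k$.
\end{proof}

\begin{lem}\label{generate}
Let $G$ be the group of isometries of $V$ generated by the groups $E(c)$, for all points $c$.
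Then $G$ induces the little projective group of $\Delta$, and $G$ contains $E(T)$ for every finite-dimensional singular subspace $T\neq0$.
\end{lem}

\begin{proof}
Every root elation is induced by an element of $G$, by Lemma~\ref{eichler}(i).
Conversely, let $g\in E(c)$, and choose $V_0\supseteq c+(1-g)V$ as in Fact~\ref{standard}.
As the rank is infinite, $V_0^\perp$ contains two opposite points $x$ and $x'$.
By \eqref{fix}, $g$ fixes the lines $cx$ and $cx'$ pointwise, so it induces a point elation.

We prove the second claim, for all $V$ at once, by induction on $\dim T$.
Let $\dim T\geq2$ and $\eta\in E(T)$. Choose a point $c\subseteq T$ and a point $b$ opposite $c$, and identify $c^\perp/c$ with $V':=(b+c)^\perp$.
Then $\eta$ induces an isometry $\eta'$ of $V'$ lying in the group $E(T\cap V')$ of $V'$.
By induction, $\eta'$ is a product of elements of groups $E(c')$ of $V'$.
Extended by the identity on $b+c$, each factor lies in the corresponding group $E(c')$ of $V$.
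So the extension of $\eta'$ lies in $G$, and it differs from $\eta$ by an element of $E(c)$.
\end{proof}

\begin{theorem}
Let $\Delta$ be a polar space of infinite rank, and let $U$ be a $k$-space. Then the stabilizer of $U$ in the little projective group of $\Delta$ induces precisely $\Pi^+(U)$ on $\Res(U)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{eichler}(ii), we have $G\leq\FU^+(V)$.
Using Lemma~\ref{parity}(ii) when $\Lambda=0$, we see that the stabilizer of $U$ in $G$ induces a subgroup of $\FU^+(W)$, which is $\Pi^+(U)$ by Corollary~\ref{groups}.

Conversely, let $U_0\per\dots\per U_{2m}$ be an even self-projectivity of $\Res(U)$.
For each odd $i$, choose $\eta_i\in E(U_i)$ mapping $U_{i-1}$ to $U_{i+1}$ (Lemma~\ref{transitive}).
For $x\in(U_{i-1}+U_i)^\perp$, we have $\eta_ix\in(x+U_i)\cap U_{i+1}^\perp$, so $\eta_i$ induces $U_{i-1}\per U_i\per U_{i+1}$.
Hence $\eta_{2m-1}\cdots\eta_3\eta_1$ stabilizes $U$ and induces the given self-projectivity, and it lies in $G$ by Lemma~\ref{generate}.
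\end{proof}

\end{document}
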